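\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Near-optimal Alon--Boppana bounds\\ for regular uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $t\ge3$ and large $k$, the least asymptotic value of the second eigenvalue of a $k$-regular $t$-uniform hypergraph is shown to lie between $(2/\ee-o(1))\sqrt{(t-1)k}$ and $C\sqrt{tk\log t}$, where $C$ is an absolute constant. The lower bound improves those of Li and Mohar and of R\"aty and Tomon. The upper bound holds for almost all regular hypergraphs, and it is sharp for them up to the value of $C$.
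\end{abstract}

\section{Introduction}

A hypergraph $H=(V,E)$ is \emph{$t$-uniform} if its edges are $t$-element subsets of $V$, and \emph{$k$-regular} if each vertex belongs to exactly $k$ edges. Throughout, $H$ has both properties, with $t,k\ge2$, and has $n$ vertices and $m=kn/t$ edges. It need not be linear or connected. We write $o_n(1)$ for a quantity that vanishes as $n\to\infty$ with $t$ and $k$ fixed. Logarithms are natural, and $c,C$ denote positive absolute constants which may change from line to line.

For graphs, the least possible size of the second eigenvalue is known. The Alon--Boppana Theorem \cite{Nilli} gives the lower bound $2\sqrt{k-1}-o_n(1)$, and Friedman \cite{Fr08} proved that random regular graphs attain it.

For hypergraphs, Li and Mohar \cite{LM} studied the second eigenvalue $\lambda_2(H)$ of Friedman and Wigderson \cite{FW}, measured in the $L^t$ norm. It is the norm of a $t$-linear form, and we write $\lambda_2^\circ(H)\le\lambda_2(H)$ for the norm of the associated polynomial (see Section~\ref{sec:eig}). They bounded it below by the spectral radius of the infinite hypertree, which had been found in \cite{Fr91}.

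\begin{theorem}[Li and Mohar \cite{LM}]\label{thm:LM}
$\lambda_2(H)\ge\frac{t}{t-1}((t-1)(k-1))^{1/t}-o_n(1)$.
\end{theorem}

Using discrepancy, R\"aty and Tomon showed that the hypertree does not give the right threshold when $t\ge3$.

\begin{theorem}[R\"aty and Tomon \cite{RT}]\label{thm:RT}
For each $t\ge3$ there is $c(t)>0$ such that $\lambda_2^\circ(H)\ge c(t)\sqrt k$ whenever $k\le n^{2/3}$.
\end{theorem}

Their result holds even for a one-sided supremum over real vectors, and they also bound $\lambda_2$ for denser hypergraphs. The constant produced by their proof decays at least exponentially in $t$. We know of no earlier matching upper bound for bounded degrees. Liu and Bu \cite{LB} treat dense random hypergraphs in the $L^t$ norm. The estimates for sparse random tensors in \cite{LP,ZZ} concern the Euclidean norm, and passing from it to the $L^t$ norm costs a factor $n^{t/2-1}$.

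This paper estimates the optimal thresholds
\[
\Lambda(t,k)=\liminf_{n\to\infty}\min_H\lambda_2(H),\qquad
\Lambda^\circ(t,k)=\liminf_{n\to\infty}\min_H\lambda_2^\circ(H)
\]
from both sides, where $n$ runs over the integers with $t\mid kn$. Put
\[
U=\min\bigl\{k,\sqrt{tk\log t}\bigr\},\qquad
L=\min\Bigl\{\log t,\ \log\Bigl(2+\frac{k}{t\log t}\Bigr)\Bigr\}.
\]
In Section~\ref{sec:main} we prove that, for all $t\ge3$ and $k\ge2$,
\begin{equation}\label{eq:summary}
\frac{c\,U}{\sqrt L}\le\Lambda^\circ(t,k)\le C\,U,\qquad
\Lambda^\circ(t,k)\le\Lambda(t,k)\le C(U+t^2\log t).
\end{equation}
The term $t^2\log t$ can be dropped when $k\ge t^3\log t$. The lower bound has an explicit form (Theorem~\ref{thm:AB}), from which we get
\[
\frac2\ee\sqrt{t-1}\le\liminf_{k\to\infty}\frac{\Lambda(t,k)}{\sqrt k}\le\limsup_{k\to\infty}\frac{\Lambda(t,k)}{\sqrt k}\le C\sqrt{t\log t}.
\]
Thus $\sqrt k$ is the true order in the degree, and the optimal constant in front of it grows with the uniformity like $t^{1/2+o(1)}$.

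Two further statements are sharp up to absolute constants. A random regular hypergraph has $\lambda_2^\circ$ of order exactly $U$ (Theorem~\ref{thm:random}). Also, the least degree at which arbitrarily large $t$-uniform hypergraphs with $\lambda_2^\circ\le k/2$ exist has order $t\log t$ (Corollary~\ref{cor:lower} and Theorem~\ref{thm:random}). We do not know whether the factor $\sqrt L\le\sqrt{\log t}$ in \eqref{eq:summary} can be removed.

\section{Eigenvalues of hypergraphs}\label{sec:eig}

We begin with the definition from \cite{LM}.

\begin{defn}
For $x_1,\dots,x_t\in\C^V$ let
\[
\sigma_H(x_1,\dots,x_t)=\frac1{(t-1)!}\sum_{\substack{v_1,\dots,v_t\in V\\ \{v_1,\dots,v_t\}\in E}}\ \prod_{i=1}^t x_i(v_i)\ -\ \frac{tm}{n^t}\prod_{i=1}^t\sum_{v\in V}x_i(v).
\]
The \emph{second eigenvalue} $\lambda_2(H)$ is the supremum of $|\sigma_H(x_1,\dots,x_t)|$ over all vectors with $\sum_v|x_i(v)|^t=1$. We denote by $\lambda_2^\circ(H)$ the same supremum restricted to $x_1=\dots=x_t$.
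\end{defn}

The two suprema are identified in \cite{LM}. For the Euclidean norm this is a theorem of Banach, but we do not assume it for the $L^t$ norm. Our lower bounds are proved for the smaller quantity, and upper bounds are given for both.

From now on we use averages in place of sums:
\[
\mu(x)=\frac1n\sum_v x_v,\qquad \langle x,y\rangle=\mu(x\bar y),\qquad \|x\|_p=\mu(|x|^p)^{1/p}.
\]
For a function $f$ on $V^r$, let $\A f$ be its average. For a symmetric function $f$ on $V^t$, let $\A_Hf=\frac1m\sum_{e\in E}f(e)$ and $D(f)=\A_Hf-\A f$. Given $x\in\C^V$ and $X=(x_1,\dots,x_t)$, define
\[
x^{\otimes}(v_1,\dots,v_t)=x_{v_1}\cdots x_{v_t},\qquad
\Phi_X(v_1,\dots,v_t)=\frac1{t!}\per\bigl(x_i(v_j)\bigr)_{i,j},
\]
and write $x^e=x^\otimes(e)$ and $Q(x)=D(x^\otimes)=\A_Hx^\otimes-\mu(x)^t$. Since $\sigma_H(X)=kn\,D(\Phi_X)$, we have
\begin{equation}\label{eq:norm}
\lambda_2^\circ(H)=k\sup_{\|x\|_t\le1}|Q(x)|,\qquad
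\lambda_2(H)=k\sup_{\|x_1\|_t,\dots,\|x_t\|_t\le1}|D(\Phi_X)|.
\end{equation}

Let $w=w_X=(\frac1t\sum_i|x_i|^2)^{1/2}$. If all $\|x_i\|_t\le1$, then $\|w\|_t\le1$ by convexity. Carlen, Lieb and Loss \cite{CLL} proved that the modulus of the permanent of a complex $t\times t$ matrix is at most $t!/t^{t/2}$ times the product of the Euclidean lengths of its columns. Hence
\begin{equation}\label{eq:CLL}
|\Phi_X|\le w^\otimes .
\end{equation}
As $w^e\le\frac1t\sum_{v\in e}w_v^t$, it follows that $\lambda_2(H)\le2k$.

The next lemma will allow us to pass from $\lambda_2^\circ$ to $\lambda_2$. Its first step is a standard Gaussian estimate for permanents, used for instance in \cite{HN}.

\begin{lemma}\label{lem:rankone}
If $\|x_i\|_2\le1$ for all $i$, then there are $y\in\C^V$ with $|y|\le w_X$ and $\gamma\in\C$ with $|\gamma|\le1$ such that $\A|\Phi_X-\gamma y^\otimes|^2\le C/t$.
\end{lemma}

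\begin{proof}
The operator $\Gamma z=\frac1t\sum_i\langle z,x_i\rangle x_i$ has eigenvalues $\nu_1\ge\nu_2\ge\dots\ge0$ with sum at most $1$. Let $\phi_1,\phi_2,\dots$ be corresponding orthonormal eigenvectors, and let $g=\sum g_j\phi_j$ with independent standard complex Gaussians $g_j$. By Wick's formula and the AM--GM inequality,
\begin{equation}\label{eq:wick}
\A|\Phi_X|^2=\frac{\per(\langle x_i,x_j\rangle)}{t!}=\frac1{t!}\E\prod_i|\langle x_i,g\rangle|^2\le\frac1{t!}\E\Bigl(\sum_j\nu_j|g_j|^2\Bigr)^t=S_t(\nu_1,\nu_2,\dots),
\end{equation}
where $S_t$ is the complete homogeneous symmetric polynomial of degree $t$. If $\nu_1<2/3$, then $S_t(\nu)\le(4/5)^t\prod_j(1-5\nu_j/4)^{-1}\le\ee^{8}(4/5)^t$, and we take $y=0$ and $\gamma=0$.

Suppose that $\nu_1\ge2/3$, and write $x_i=a_i\phi_1+x_i'$ with $x_i'\perp\phi_1$. Then $\frac1t\sum|a_i|^2=\nu_1$ and $\nu_1\phi_1=\frac1t\sum\bar a_ix_i$. So $y=\sqrt{\nu_1}\,\phi_1$ and $\gamma=\nu_1^{-t/2}\prod a_i$ satisfy $|y|\le w_X$ and $|\gamma|\le1$.

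For $r\ge1$, replace each $x_i$ by $a_i\phi_1+rx_i'$. The eigenvalues become $\nu_1,r^2\nu_2,r^2\nu_3,\dots$, and $\Phi_X$ becomes $\sum_jr^j\Phi_j$, where the $\Phi_j$ are mutually orthogonal and $\Phi_0=\gamma y^\otimes$. Applying \eqref{eq:wick} to the new vectors, we obtain
\[
\A|\Phi_X-\gamma y^\otimes|^2\le r^{-2}\sum_{j=0}^t\nu_1^{t-j}\bigl(r^2(1-\nu_1)\bigr)^j.
\]
If $\nu_1=1$, let $r\to\infty$. Otherwise take $r^2=\nu_1/(2-2\nu_1)\ge1$, which gives the bound $4(1-\nu_1)\nu_1^{t-1}\le4/t$.
\end{proof}

We shall also need Talagrand's minoration for Bernoulli processes \cite[Section 6.4]{Tal}.

\begin{theorem}[Talagrand]\label{thm:sudakov}
Let $\mathcal Z$ be a set of $K$ real vectors whose entries have modulus at most $b$ and whose pairwise Euclidean distances are at least $a$. For independent uniform signs $\chi_i$,
\[
\E\max_{z\in\mathcal Z}\sum_i\chi_iz_i\ge c\min\{a\sqrt{\log K},\,a^2/b\}.
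\]
\end{theorem}

\section{Main results}\label{sec:main}

We first prove two lower bounds that hold for all hypergraphs, and then turn to random ones. Both lower bounds involve the function
\[
h(\alpha)=\max_{s>0}\bigl(\ee^{-s}-\ee^{-(1+\alpha)s}\bigr)=\frac{\alpha}{(1+\alpha)^{1+1/\alpha}}\qquad(\alpha>0).
\]
It satisfies $h(\alpha)\ge\alpha/(\ee(1+\alpha))$ and tends to $1$ as $\alpha\to\infty$. Let
\[
\theta=t-2+2\sqrt{(t-1)(k-1)},
\]
and note that $\theta\ge\sqrt{tk}$. This is the threshold of Feng and Li \cite{FL} for the adjacency \emph{matrix} of $H$. We transfer it to the tensor by using a Gaussian field as a vector of phases. Gaussian fields built from radial vectors appear in \cite{CGHV}, and the proof of Theorem~\ref{thm:RT} rounds such a field, of radius one, to a set of vertices.

\begin{lemma}\label{lem:field}
Let $R\ge1$ be an integer and $\alpha_R=\theta/(k+(k-1)/R)$. There is a centered real Gaussian vector $(\xi_v)_{v\in V}$ with unit variances such that $\E\xi_u\xi_v\ge\alpha_R/(t-1)$ whenever $u\ne v$ lie in a common edge, and $\E\mu(\xi)^2\le(kt)^R/n$.
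\end{lemma}

\begin{proof}
Let $q=(t-1)(k-1)$, and put $g(\ell)=q^{-\ell/2}$ for $0\le\ell\le R$ and $g(\ell)=0$ for $\ell>R$. Consider the non-backtracking walks $\omega=(v_0,e_1,v_1,\dots,e_\ell,v_\ell)$, in which $v_{i-1},v_i$ are distinct vertices of $e_i$ and $e_i\ne e_{i+1}$. Write $|\omega|=\ell$ and define
\[
F_v(z)=\Bigl(\sum_{\omega\text{ from }v\text{ to }z}g(|\omega|)^2\Bigr)^{1/2}.
\]
Exactly $k(t-1)q^{\ell-1}$ walks of length $\ell\ge1$ start at $v$. Thus $\sum_zF_v(z)^2=1+Rk/(k-1)$ for every $v$.

Let $u\ne v$ lie in an edge $e$. We map each walk $\omega$ from $u$ to a walk $\omega'$ from $v$ with the same end. If $\omega$ does not begin with $e$, prepend the step $(v,e,u)$. If it begins with $(u,e,v)$, delete this step. If it begins with $(u,e,z)$, where $z\ne v$, replace this step by $(v,e,z)$. The map is injective, so the Cauchy--Schwarz inequality gives
\[
\sum_zF_u(z)F_v(z)\ge\sum_\omega g(|\omega|)g(|\omega'|)
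=2\sum_{\ell=0}^{R-1}q^\ell q^{-\ell-1/2}+\sum_{\ell=1}^R(t-2)q^{\ell-1}q^{-\ell}=\frac{R\theta}q.
\]

Let $f_v$ be $F_v$ scaled to Euclidean length one, and let $\xi_v=\sum_zf_v(z)G_z$ with independent standard Gaussians $G_z$. The first assertion follows. For each $z$, at most $(kt)^R$ vertices $v$ have $f_v(z)\ne0$. Therefore
\[
\E\mu(\xi)^2=\frac1{n^2}\sum_z\Bigl(\sum_vf_v(z)\Bigr)^2\le\frac{(kt)^R}{n^2}\sum_{z,v}f_v(z)^2=\frac{(kt)^R}n.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:AB}
Every $k$-regular $t$-uniform hypergraph $H$ on $n$ vertices satisfies $\lambda_2^\circ(H)\ge k\,h(\alpha_R)-(kt)^{R+1}/n$ for all integers $R\ge1$. In particular,
\[
\lambda_2(H)\ge\lambda_2^\circ(H)\ge k\,h(\theta/k)-o_n(1)\ge\frac1\ee\cdot\frac{k\theta}{k+\theta}-o_n(1).
\]
\end{theorem}

\begin{proof}
Fix $s>0$ and let $x_v=\exp(\mathrm i\sqrt{2s/t}\,\xi_v)$, so that $\|x\|_t=1$. For any vertices $v_1,\dots,v_t$,
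\[
\E\,x_{v_1}\cdots x_{v_t}=\exp\Bigl(-\frac st\Var(\xi_{v_1}+\dots+\xi_{v_t})\Bigr).
\]
On an edge the variance is at least $t(1+\alpha_R)$, whence $\E\,\A_Hx^\otimes\le\ee^{-(1+\alpha_R)s}$. The average of the variance over $V^t$ is $t+t(t-1)\E\mu(\xi)^2$. By Jensen's inequality and $s\ee^{-s}\le1$,
\[
\E\,\mu(x)^t\ge\exp\bigl(-s-s(t-1)\E\mu(\xi)^2\bigr)\ge\ee^{-s}-t(kt)^R/n.
\]
Hence $-\E\,Q(x)\ge\ee^{-s}-\ee^{-(1+\alpha_R)s}-t(kt)^R/n$. Optimize $s$ and apply \eqref{eq:norm}. For the last statement, let $R$ grow slowly with $n$.
\end{proof}

The main term $k\,h(\theta/k)$ is at least $\frac1{2\ee}\min\{k,\sqrt{tk}\}$. It is asymptotic to $\frac2\ee\sqrt{(t-1)k}$ as $k\to\infty$, and it tends to $k$ as $t\to\infty$. In particular, it exceeds the main term of Theorem~\ref{thm:LM} for all but finitely many pairs $(t,k)$ with $t\ge3$. The choice $R=1$ gives $\lambda_2^\circ(H)\ge c\sqrt{tk}$ whenever $t\le k$ and $kt\le cn^{2/3}$.

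When $k$ is not much larger than $t$, a global argument gives more. It uses the moment inequality behind the bounds of Welch \cite{Welch} and Alon \cite{Alon} for nearly orthogonal vectors. Call $x$ a \emph{random phase vector} if its entries are independent and uniform on the unit circle.

\begin{lemma}\label{lem:ball}
There is $t_0$ such that, if $t\ge t_0$ and $n$ is large in terms of $t$, a random phase vector satisfies $\Pr(|\mu(x)|^t>1/t)\le t^{-n/3}$.
\end{lemma}

\begin{proof}
Write $x_v=\ee^{\mathrm i\varphi_v}$ and $\kappa=(2\log t)/t$. On the event in question, $|\mu(x)|^2>1-\kappa$. Since $|\mu(x)|^2$ is the average of $\cos(\varphi_v-\varphi_u)$ over $(u,v)\in V^2$, some $u$ has $\sum_v(1-\cos(\varphi_v-\varphi_u))<\kappa n$. For $\varphi$ uniform in $[-\pi,\pi]$, the inequality $1-\cos\varphi\ge2\varphi^2/\pi^2$ gives $\E\,\ee^{-(1-\cos\varphi)/\kappa}\le\sqrt\kappa$. By Markov's inequality and a union bound over $u$, the probability is at most $n\ee^n\kappa^{(n-1)/2}$. Finally, $\ee\sqrt\kappa<t^{-1/3}$ for large $t$.
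\end{proof}

\begin{theorem}\label{thm:welch}
Let $G(\alpha)=(1+\alpha)\log(1+\alpha)-\alpha\log\alpha$. If $t\ge t_0$ and $\alpha>0$ satisfies $G(\alpha)<(t\log t)/(3k)$, then
\[
\lambda_2^\circ(H)\ge k\bigl(\sqrt{h(\alpha)}-1/t\bigr)-o_n(1).
\]
\end{theorem}

\begin{proof}
Let $x$ be a random phase vector, $P(x)=\A_Hx^\otimes$ and $p=\lceil\alpha m\rceil$. The polynomial $P^p$ has at most $\binom{m+p}p\le\ee^{mG(p/m)}$ monomials, and its coefficients add up to $1$. By Parseval's identity and the Cauchy--Schwarz inequality, $\E|P(x)|^{2p}\ge\ee^{-mG(p/m)}$.

Put $N=\lambda_2^\circ(H)/k$. We always have $|P(x)|\le1$ and $|P(x)|\le N+|\mu(x)|^t$. Lemma~\ref{lem:ball} and the hypothesis on $\alpha$ now give, for large $n$,
\[
(N+1/t)^{2p}\ge\ee^{-mG(p/m)}-t^{-n/3}\ge\tfrac12\ee^{-mG(p/m)}.
\]
Take $(2p)$th roots and note that $\ee^{-G(\alpha)/\alpha}=h(\alpha)$.
\end{proof}

\begin{coro}\label{cor:lower}
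For all $t\ge3$ and $k\ge2$ we have $\lambda_2^\circ(H)\ge cU/\sqrt L-o_n(1)$. Moreover, if $t\to\infty$ and $k=o(t\log t)$, then $\Lambda^\circ(t,k)\ge(1-o(1))k$.
\end{coro}

\begin{proof}
Let $M=k/(t\log t)$. Theorem~\ref{thm:AB} gives the bound $cU/\sqrt{\log t}$. This suffices if $M\ge t$, and also if $t$ is bounded, because $L\ge\log2$.

Assume that $t$ is large and $M<t$, and take $\alpha=c_1/((2+M)\log(2+M))$. Since $G(\alpha)\le\alpha\log(\ee(1+1/\alpha))$, a small absolute constant $c_1$ ensures $G(\alpha)<1/(3M)$. Also $\sqrt{h(\alpha)}\ge\sqrt{\alpha/(2\ee)}\ge2/t$. Thus Theorem~\ref{thm:welch} gives the bound $ck\sqrt\alpha$, which has order $U/\sqrt{\log(2+M)}$. If $M\to0$, we may instead let $\alpha\to\infty$ in that theorem, which proves the second assertion.
\end{proof}

We now turn to random hypergraphs. Fix $t\ge3$ and $k\ge2$, and let $n\to\infty$ with $t\mid kn$. Let $W$ be a uniformly random word of length $kn$ in which every vertex occurs $k$ times. Cut $W$ into $m$ consecutive blocks of length $t$ and regard them as the edges of $H$. The result is a simple $t$-uniform hypergraph with probability bounded away from zero \cite{CFMR}, and conditioned on this event it is uniformly distributed. So it is enough to prove that the required estimates hold for $W$ \emph{with high probability}, that is, with probability $1-o_n(1)$.

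Following Kahn and Szemer\'edi \cite{FKS}, we treat small and large values of $x^e$ separately. The small values are handled by comparison with independent edges.

\begin{lemma}\label{lem:bern}
Let $\omega_1,\dots,\omega_B$ be the first $B\ge2$ consecutive blocks of length $r$ in $W$. If $f:V^r\to\C$ satisfies $|f|\le b$ and $\A|f|^2\le\sigma^2$, and $u\ge n$, then with probability at least $1-\ee^{-u}$,
\[
\Bigl|\frac1B\sum_if(\omega_i)-\A f\Bigr|\le C\Bigl(\sigma\sqrt{\frac uB}+\frac{bu}B\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $\ell\le2kn/3$ positions and a word of length $\ell$ containing each vertex $v$ exactly $j_v\le k$ times. These positions spell that word with probability
\[
\frac{(kn-\ell)!}{(kn)!}\prod_v\frac{k!}{(k-j_v)!}.
\]
Put $\kappa=k-\ell/n\ge k/3$. Every atom of the Poisson distribution with mean $\kappa$ is at most $\kappa^{-1/2}$, so $1/i!\le\kappa^{-1/2}\ee^\kappa\kappa^{-i}$ for all $i\ge0$. Apply this to each $(k-j_v)!$, and apply $\sqrt{2\pi i}\,(i/\ee)^i\le i!\le\ee\sqrt i\,(i/\ee)^i$ to the other factorials. The probability is then at most
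\[
\frac{\ee}{\sqrt{2\pi}}\bigl(\ee\sqrt{k/\kappa}\bigr)^nn^{-\ell}\le6^nn^{-\ell}.
\]
Hence any event determined by these positions is at most $6^n$ times as likely as it would be for independent uniform letters.

Split the blocks into two groups, each of size at most $2B/3$. For independent letters, Bernstein's inequality bounds the real and the imaginary part of the centered sum over a group by $C(\sigma\sqrt{Bu}+bu)$, each with failure probability at most $2\ee^{-5u}$. It remains to note that $8\cdot6^n\ee^{-5u}\le\ee^{-u}$.
\end{proof}

For the large values we only need to count pairs. For $S,S'\subseteq V$, choose uniformly an edge and an ordered pair of distinct positions in it. Let $\pi(S,S')$ be the probability that the first letter is in $S$ and the second is in $S'$.

\begin{lemma}\label{lem:pairs}
Let $k\ge t$ and $\eta=\sqrt{t/k}$. With high probability, all sets $S,S'$ of densities $\delta\le\delta'$ satisfy
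\[
\pi(S,S')\le60\bigl(\delta\delta'+\eta\,\delta^{2/5}(\delta')^{3/5}\bigr).
\]
\end{lemma}

\begin{proof}
Regularity gives $\pi(S,S')\le\delta$, which suffices if $\delta\le\eta^{5/3}\delta'$. Assume that $\delta>\eta^{5/3}\delta'$, and let $r$ be $m$ times the claimed bound. Since $m\eta^2=n$, we have
\[
r\ge60\,\eta^{-1/3}|S'|\qquad\text{and}\qquad r\ge\ee^4m\delta\delta'(1+\eta/\delta').
\]
Fix an ordered pair of positions within a block. Any $j$ given blocks all have a letter of $S$ and a letter of $S'$ in these positions with probability at most $(\ee^2\delta\delta')^j$, because $kn(kn-1)\cdots(kn-2j+1)\ge(kn/\ee)^{2j}$. So at least $r$ blocks do so with probability at most
\[
(\ee^3m\delta\delta'/r)^r\le\ee^{-r(1+z)},\qquad\text{where } z=\log(1+\eta/\delta').
\]
With $y=\log(1/\eta)\ge0$ we have $y+z\ge\log(1/\delta')$, and hence
\[
\eta^{-1/3}(1+z)\ge1+z+y/3\ge\tfrac13\log(\ee/\delta').
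\]
The probability is therefore at most $(\delta'/\ee)^{20|S'|}$. There are at most $(\ee n/s)^{2s}$ pairs of sets with $|S|\le|S'|=s$. The total failure probability is at most $t^2\sum_{s=1}^n(s/(\ee n))^{18s}=o_n(1)$.
\end{proof}

For a nonnegative function $f$, let $[f]_T$ equal $f$ where $f>T$, and $0$ elsewhere. The next lemma is where the assumption $t\ge3$ is essential.

\begin{lemma}\label{lem:heavy}
If the conclusion of Lemma~\ref{lem:pairs} holds, then $\A_H[a^\otimes]_T\le C(1/T+\eta)$ for every $T>0$ and every $a\ge0$ with $\|a\|_t\le1$.
\end{lemma}

\begin{proof}
Let $z_v=a_v^t$ and $\psi(s)=\max\{2s-T,0\}$. The function $\psi$ is convex and nondecreasing, and $[s]_T\le\psi(s)\le2[s]_{T/2}$. By the AM--GM inequality, $a^e$ is at most the average of $(z_uz_vz_w)^{1/3}$ over the triples in $e$. If $z_u\ge z_v\ge z_w$, then $(z_uz_vz_w)^{1/3}\le z_u^{1/3}z_v^{2/3}$. A triple has six ordered pairs, so $\psi(a^e)$ is at most six times the average of
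\[
\mathbf 1_{\{z_u\ge z_v\}}\,\psi\bigl(z_u^{1/3}z_v^{2/3}\bigr)
\]
over the ordered pairs of distinct positions in $e$.

For $i\in\mathbb Z$, let $S_i=\{v:z_v\ge2^i\}$, let $\delta_i$ be its density, and put $p_i=2^i\delta_i$. Then $\sum_ip_i\le2$. With $g_{ij}=2^{(i+2j)/3}$, grouping the pairs by the dyadic sizes of $z_u$ and $z_v$ gives
\[
\A_H[a^\otimes]_T\le24\sum_{i\ge j,\ g_{ij}>T/4}g_{ij}\,\pi(S_i,S_j).
\]
For the pairs $(i,j)$ in this sum we have $\delta_i\le\delta_j$ and
\[
g_{ij}\delta_i\delta_j\le\frac{p_ip_j}{g_{ij}}\le\frac{4p_ip_j}T,\qquad
g_{ij}\delta_i^{2/5}\delta_j^{3/5}=2^{-(i-j)/15}p_i^{2/5}p_j^{3/5}\le2^{-(i-j)/15}(p_i+p_j).
\]
Insert the bound of Lemma~\ref{lem:pairs} and sum over $i\ge j$.
\end{proof}

We can now prove the analogue of Friedman's theorem, up to absolute constants.

\begin{theorem}\label{thm:random}
Let $t\ge3$ and $k\ge2$. With high probability, a uniformly random $k$-regular $t$-uniform hypergraph $H$ on $n$ vertices satisfies
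\[
cU\le\lambda_2^\circ(H)\le CU\qquad\text{and}\qquad\lambda_2(H)\le C(U+t^2\log t).
\]
\end{theorem}

\begin{proof}
Let $\eps=\sqrt{(t\log t)/k}$, so that $\eps^2=(n\log t)/m$. If $\eps>1$, then $U=k$, and the claims follow from $\lambda_2(H)\le2k$ and Corollary~\ref{cor:lower}. Assume that $\eps\le1$, so $U=k\eps$. Put $T=1/\eps$, and note that $\eta\le\eps$. By the usual volume estimate, the unit ball of $\|\cdot\|_t$ contains a $\frac1{12t}$-net $\mathcal N$ of size at most $(25t)^{2n}\le t^{8n}$.

\medskip\noindent\emph{Upper bound for $\lambda_2^\circ$.}
For $x\in\mathcal N$, let $f$ equal $x^\otimes$ where $|x^\otimes|\le T$, and $0$ elsewhere. Then $\A|f|^2\le\|x\|_2^{2t}\le1$. By Lemma~\ref{lem:bern} with $u=9n\log t$, with high probability all these functions satisfy $|D(f)|\le C(\eps+T\eps^2)\le C\eps$. The rest of $x^\otimes$ has modulus $[\,|x|^\otimes]_T$. Its average over $V^t$ is at most $1/T$, and its average over the edges is at most $C\eps$ by Lemma~\ref{lem:heavy}. Thus $|Q|\le C\eps$ on $\mathcal N$.

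Let $N$ be the maximum of $|Q|$ on the unit ball, attained at $x$, and choose $x'\in\mathcal N$ within distance $\frac1{12t}$ of $x$. The polynomial $\zeta\mapsto Q(x'+\zeta(x-x'))-Q(x')$ vanishes at $0$. For $|\zeta|\le12$ its modulus is at most $((1+1/t)^t+1)N\le4N$. The Schwarz lemma gives $|Q(x)-Q(x')|\le N/3$, and so $N\le C\eps$.

\medskip\noindent\emph{Upper bound for $\lambda_2$.}
Put $b=6(1+1/(t\eps))$, so that $(3/b)^{t-1}\le2^{1-t}t\eps\le\eps$. We claim that, with high probability, every $w\ge0$ with $\|w\|_t\le1$ satisfies
\begin{equation}\label{eq:tail}
\A[w^\otimes]_b+\A_H[w^\otimes]_b\le C\eps.
\end{equation}
Let $a_v=\lceil tw_v\rceil/(t+1)$. Then $\|a\|_t\le1$ and $w^\otimes\le3a^\otimes$, so $[w^\otimes]_b\le3[a^\otimes]_{b/3}$. Since $\A(a^\otimes)^t\le1$, we have $\A[a^\otimes]_{b/3}\le(3/b)^{t-1}\le\eps$. At most $\binom{(t+2)n}n\le t^{3n}$ vectors $a$ can arise. For each of them, apply Lemma~\ref{lem:bern} with $u=9n\log t$ to the part of $a^\otimes$ with values in $(b/3,T]$, and apply Lemma~\ref{lem:heavy} to the part above $T$. This gives $\A_H[a^\otimes]_{b/3}\le C\eps$ and proves \eqref{eq:tail}.

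For $X\in\mathcal N^t$, let $w=w_X$ and write $\Phi_X=\gamma y^\otimes+\Psi$ as in Lemma~\ref{lem:rankone}. As $\|y\|_t\le1$, the first part of the proof gives $|D(\gamma y^\otimes)|\le C\eps$. By \eqref{eq:CLL} we have $|\Psi|\le2w^\otimes$. Hence, by \eqref{eq:tail}, the part of $\Psi$ on which $w^\otimes>b$ contributes at most $C\eps$ to $|D(\Psi)|$. To the other part we apply Lemma~\ref{lem:bern} with $\sigma^2=C/t$ and $u=9nt\log t$. With high probability, for all $X\in\mathcal N^t$, it contributes at most
\[
C(\eps+bt\eps^2)\le C(\eps+t\eps^2).
\]
Replacing the $t$ arguments by net points one at a time shows that the second supremum in \eqref{eq:norm} is at most twice the maximum over $\mathcal N^t$. Thus $\lambda_2(H)\le Ck(\eps+t\eps^2)=C(U+t^2\log t)$.

\medskip\noindent\emph{Lower bound.}
If $t$ or $1/\eps$ is bounded, then so is $L$, and Corollary~\ref{cor:lower} applies. We may therefore assume that $t$ is large and $\eps$ is small. Take $K=\lfloor t^{n/7}\rfloor$ independent random phase vectors. By Lemma~\ref{lem:ball}, some outcome is a set $\mathcal K$ of $K$ vectors with $|\mu(x)|^t\le1/t$ and $|\langle x,y\rangle|^t\le1/t$ for all distinct $x,y\in\mathcal K$. Fix this set and let $Z=\max_{x\in\mathcal K}|Q(x)|$.

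Group the edges into $B=\lfloor m/2\rfloor$ consecutive pairs. Write the $i$th pair as $(f_1f_2,\,f_1'f_2')$, where $f_1,f_1'$ are words of length $t_1=\lfloor t/2\rfloor$ and $f_2,f_2'$ have length $t_2=t-t_1$. Put
\[
z_i(x)=(x^{f_1}-x^{f_1'})(x^{f_2}-x^{f_2'}).
\]
For independent uniform letters, the mean of $z_i(x)\overline{z_i(y)}$ would be
\[
4\prod_{j=1,2}\Bigl(\langle x,y\rangle^{t_j}-\bigl(\mu(x)\overline{\mu(y)}\bigr)^{t_j}\Bigr).
\]
For distinct $x,y\in\mathcal K$, the mean of $|z_i(x)-z_i(y)|^2$ would thus be $8+O(t^{-1/3})\ge2$. Apply Lemma~\ref{lem:bern} with $r=2t$ and $u=n\log t$. Since $\eps$ is small, with high probability $\sum_i|z_i(x)-z_i(y)|^2\ge B$ for all such $x,y$.

For a vector $\chi$ of independent uniform signs, obtain $W^\chi$ from $W$ by exchanging $f_1$ and $f_1'$ in the pairs with $\chi_i=-1$. Both $W^\chi$ and $W^{-\chi}$ have the distribution of $W$, and their values of $Q(x)$ differ by $\frac1m\sum_i\chi_iz_i(x)$. Apply Theorem~\ref{thm:sudakov} to the vectors in $\mathbb R^{2B}$ formed by the real and imaginary parts of the $z_i(x)$. We get
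\[
2\,\E Z\ge\frac1m\,\E\max_{x\in\mathcal K}\Bigl|\sum_i\chi_iz_i(x)\Bigr|\ge\frac cm\min\bigl\{\sqrt{B\log K},\,B\bigr\}\ge c\eps.
\]
Exchanging two letters of $W$ changes $Z$ by at most $4/m$. By Azuma's inequality, $Z-\E Z$ tends to $0$ in probability. Since $\lambda_2^\circ(H)\ge kZ$, the proof is complete.
\end{proof}

Corollary~\ref{cor:lower} and Theorem~\ref{thm:random} together give \eqref{eq:summary}. The natural question they leave open is whether $\Lambda^\circ(t,k)\ge cU$ always holds, that is, whether random regular hypergraphs are optimal up to an absolute constant. We have proved this when $t$ is bounded and when $k=O(t\log t)$. For intermediate degrees, the missing factor comes from the same logarithm that separates Alon's bound \cite{Alon} from random constructions of nearly orthogonal vectors. We also do not know whether the term $t^2\log t$ in the bound for $\lambda_2$ is needed.

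\end{document}
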